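\documentclass[11pt,reqno]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SLEk}{SLE$_\kappa$}

\title{The support of SLE in H\"older and variation topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

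\begin{document}
\maketitle

\begin{abstract}
For all $\kappa>0$ we determine the support of \SLEk{} in H\"older and variation topologies with a general gauge. Whenever it is non-empty, the support consists of exactly those Loewner traces whose seminorm vanishes at small scales, and it is the closure of the curves with smooth drivers. This answers a question of Tran and Yuan. Away from the starting point, the result holds even for the exact variation gauge of SLE.
\end{abstract}

\section{Introduction}
\subsection{Overview}

The support of a random path consists of the paths that it approximates with positive probability, so it depends on the norm in which the approximation is measured. For diffusions, the theorem of Stroock and Varadhan \cite{SV} was strengthened from the sup-norm to H\"older norms \cite{BGL} and to $p$-variation \cite{LQZ}. We carry out this step for chordal SLE.

Let $\cT$ be the set of Loewner traces $[0,1]\to\overline\HH$ that start at $0$ and are parametrised by half-plane capacity. Let $\cT^\infty$ be the subset of traces with a $C^\infty$ driver. We write $\gamma^\lambda$ for the trace driven by $\lambda$, and $\gamma^\kappa$ for the \SLEk{} trace. Tran and Yuan \cite{TY} proved that the support of $\gamma^\kappa$ in the sup-norm is the closure of $\cT^\infty$. Yuan \cite{Yuan} then showed that this closure is all of $\cT$.

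SLE is more than just continuous. Put
\[
\alpha_*=1-\frac{\kappa}{24+2\kappa-8\sqrt{8+\kappa}},\qquad p_*=\min(1+\kappa/8,\,2).
\]
The optimal H\"older exponent of $\gamma^\kappa$ is $\alpha_*$ away from time $0$, and $\min(\alpha_*,1/2)$ on $[0,1]$ \cite{JVL}. The optimal variation exponent is $p_*$ \cite{FT}, and the exact variation gauge was found in \cite{HY}. The curve SLE$_8$ has a logarithmic modulus of continuity \cite{KMS}. The first open question in \cite[Section 6]{TY} asks for the support in the $\alpha$-H\"older and $p$-variation spaces. We know of no earlier result in either topology.

We treat both scales together. For an interval $J=[s,t]$ write $x_J=x(t)-x(s)$. A \emph{family} $\cJ$ is a finite collection of non-overlapping compact intervals. We fix a seminorm of one of two types.
\begin{itemize}
\item \emph{H\"older type.} The function $\omega$ is continuous and increasing on $[0,\infty)$, $\omega(0)=0$, and $\omega(t)/t^\beta$ is non-increasing for some $\beta<1$. We set $[x]_\cJ=\max_{J\in\cJ}|x_J|/\omega(|J|)$.
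\item \emph{Variation type.} The function $\psi$ is convex and increasing on $[0,\infty)$, $\psi(0)=0$, and $\psi(r)/r^q$ is non-decreasing for some $q>1$. We set $[x]_\cJ=\inf\{m>0:\sum_{J\in\cJ}\psi(|x_J|/m)\le1\}$.
\end{itemize}
Let $[x]_I$ be the supremum of $[x]_\cJ$ over all families in the interval $I$. Let $[x]^h_I$ be the supremum over those whose intervals have length at most $h$, and let $[x]^0_I=\lim_{h\to0}[x]_I^h$. Among the continuous paths $x\colon[0,1]\to\mathbb C$ with $x(0)=0$, define
\begin{align*}
\cX&=\{x:[x]_{[0,1]}<\infty\}, & \cX_0&=\{x:[x]^0_{[0,1]}=0\},\\
\cX^\loc&=\{x:[x]_{[\tau,1]}<\infty\ \ \forall\tau>0\}, & \cX_0^\loc&=\{x:[x]^0_{[\tau,1]}=0\ \ \forall\tau>0\}.
\end{align*}
We give $\cX$ the norm $[x]_{[0,1]}$, and $\cX^\loc$ the topology of the norms $\|x\|_\infty+[x]_{[\tau,1]}$, $\tau>0$. A point belongs to the \emph{support} if every ball around it contains $\gamma^\kappa$ with positive probability. These spaces are not separable, so the support may be empty.

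\begin{theorem}\label{t:main}
Fix $\kappa>0$ and a seminorm of either type.
\begin{enumerate}
\item[(a)] Suppose that $\gamma^\kappa\in\cX^\loc$ with positive probability. Then this holds almost surely. The support of $\gamma^\kappa$ in $\cX^\loc$ is $\cT\cap\cX_0^\loc$, and it equals the closure of $\cT^\infty$ in $\cX^\loc$.
\item[(b)] Suppose that $[\gamma^\kappa]_{[0,T]}\to0$ almost surely as $T\to0$. Then $\gamma^\kappa\in\cX$ almost surely. The support of $\gamma^\kappa$ in $\cX$ is $\cT\cap\cX_0$, and it equals the closure of $\cT^\infty$ in $\cX$.
\end{enumerate}
In both cases the support is empty if the hypothesis fails. For a seminorm of variation type, the hypothesis of (b) holds if and only if $\gamma^\kappa\in\cX$ almost surely.
\end{theorem}

The proof uses no regularity exponent of SLE. These enter only when one checks the hypotheses. Write $\log^*=\max(\log,1)$.

\begin{corollary}\label{c:main}
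The support of \SLEk{} is the set of Loewner traces whose seminorm vanishes at small scales, and is the closure of $\cT^\infty$, in each of the following cases.
\begin{enumerate}
\item[(i)] $\omega(t)=t^\alpha$: in $\cX$ for $0<\alpha<\min(\alpha_*,1/2)$, and in $\cX^\loc$ for $0<\alpha<\alpha_*$.
\item[(ii)] $\psi(r)=r^p$ with $p>p_*$: in $\cX$ for $\kappa\ne8$, and in $\cX^\loc$ for all $\kappa$.
\item[(iii)] $\omega(t)=(\log(e+1/t))^{-b}$ with $0<b<1/4$: in $\cX$ for $\kappa=8$.
\item[(iv)] $\psi(r)=\int_0^r u^{p_*-1}(\log^*\log^*\frac1u)^{1-p_*}\,du$: in $\cX^\loc$ for all $\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
The seminorms are almost surely finite by \cite[Theorem 1.1]{JVL} in (i), by \cite{FT} in the first part of (ii), and by \cite[Theorem 1.3]{KMS} in (iii). The gauge in (iv) is comparable to the exact gauge $r^{p_*}(\log^*\log^*\frac1r)^{1-p_*}$, for which \cite[Theorem 1.7]{HY} gives finite variation on every $[\tau,1]$. This also covers the second part of (ii). In the H\"older cases, finiteness for a slightly larger $\alpha$ or $b$ implies $[\gamma^\kappa]_{[0,T]}\to0$.
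\end{proof}

Theorem \ref{t:main} splits into three statements. We speak of the \emph{local case} when $(\cY,\cY_0)=(\cX^\loc,\cX^\loc_0)$, and of the \emph{global case} when $(\cY,\cY_0)=(\cX,\cX_0)$. We write (H) for the hypothesis of (a) or (b), respectively.

\begin{proposition}\label{p:approx}
Every $\gamma\in\cT\cap\cY_0$ is a limit in $\cY$ of curves in $\cT^\infty$.
\end{proposition}

\begin{proposition}\label{p:positive}
Assume \emph{(H)}. If $\lambda$ is Lipschitz and $\lambda(0)=0$, then $\gamma^\lambda$ belongs to the support of $\gamma^\kappa$ in $\cY$.
\end{proposition}

\begin{proposition}\label{p:converse}
The support of $\gamma^\kappa$ in $\cY$ is contained in $\cT\cap\cY_0$. If it is non-empty, then \emph{(H)} holds.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
The support is closed. So under (H) the three propositions give
\[
\cT\cap\cY_0\subseteq\overline{\cT^\infty}\subseteq\operatorname{supp}\gamma^\kappa\subseteq\cT\cap\cY_0 .
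\]
If (H) fails, the support is empty by Proposition \ref{p:converse}. The remaining assertions are in Lemma \ref{l:01}.
\end{proof}

\subsection{Strategy}

By a standard interpolation, uniform convergence improves to convergence in $\cY$ once the seminorms are uniformly small at small scales. The work is to obtain this control.

For Proposition \ref{p:approx} we do not smooth the driver, since the trace is not a continuous function of it. We use the domains $\{\Im g_t>y\}$, which decrease strictly in $t$. We pick finitely many of them and draw one smooth arc in each layer between two consecutive ones. The arcs are then automatically disjoint. The main point is that the resulting curve gains capacity fast enough, so that it keeps the modulus of continuity of $\gamma$ in its \emph{own} capacity parametrisation.

For Proposition \ref{p:positive} we borrow an idea from \cite{TY}: on each time block, view the curve through the chain restarted one block earlier, where it stays away from the real line. In \cite{TY} the tolerances for the driver are random and shrink from block to block. We instead use blocks of length $\delta^2$ on which, after Brownian scaling, all conditions are uniform, and we steer the driver by the signs of its increments. The curve then consists of conformal copies of a typical piece of SLE. A copy at time $t$ has size $O(\delta^2/\sqrt t)$, against the Brownian size $\delta$. This gain is what reaches the critical gauge.

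Proposition \ref{p:converse} comes from scale invariance. Dilations must act continuously on any point of the support. As in the classical description of little H\"older spaces by translations, this forces the seminorm to vanish at small scales.

\subsection{Organization of the paper}
Section \ref{s:def} collects the facts that we quote and some elementary lemmas. Sections \ref{s:approx}, \ref{s:positive} and \ref{s:converse} prove Propositions \ref{p:approx}, \ref{p:positive} and \ref{p:converse}. Section \ref{s:further} contains remarks and open questions.

\section{Definitions and properties}\label{s:def}

The letters $c,C$ denote positive constants that may change from line to line.

\medskip\noindent\textbf{Loewner chains.}
For a continuous real function $W$ with $W(0)=0$, let $g_t\colon H_t\to\HH$ be the conformal maps that solve $\partial_tg_t=2/(g_t-W(t))$, $g_0(z)=z$. Put $f_t=g_t^{-1}$ and $\hat f_t=f_t(\cdot+W(t))$. We say that $W$ generates the trace $\gamma$ if $\gamma$ is continuous and $H_t$ is the unbounded component of $\HH\setminus\gamma[0,t]$. In that case $\hat f_t$ extends continuously to $\overline\HH$, and $\hat f_t(0)=\gamma(t)$. Lipschitz drivers generate traces \cite{MR}, and so does $\sqrt\kappa B$ almost surely \cite{RS,LSW}. We use the standard bounds (see \cite[Chapters 3 and 4]{Law})
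\begin{equation}\label{e:size}
|\Re\gamma(t)|\le\sup_{[0,t]}|W|,\qquad \Im\gamma(t)\le2\sqrt t,\qquad \sup_{[0,t]}|\gamma|\ge\max\Big(\sqrt{2t},\,\frac{|W(t)|}4\Big).
\end{equation}
For $z\in\HH$ and $u\le t$, the points $z_u=g_u(f_t(z))$ satisfy
\begin{equation}\label{e:reverse}
z_u=z-\int_u^t\frac{2\,dv}{z_v-W(v)},\qquad f_t'(z)=\exp\int_0^t\frac{2\,dv}{(z_v-W(v))^2}.
\end{equation}
In particular, $\Im z_u$ is strictly decreasing in $u$. We also need the following known results.

\begin{enumerate}
\item[(F1)] If $W$ generates a trace $\gamma$, then $W(s+\cdot)-W(s)$ generates a trace $\gamma_s$, and $\gamma(s+u)=\hat f_s(\gamma_s(u))$ \cite[Corollary 1.3]{Yuan}.
\item[(F2)] The set $\cT$ is closed in the sup-norm \cite[Proposition 6.3]{TY}, \cite[Corollary 1.5]{Yuan}.
\item[(F3)] For curves from $0$ in a fixed bounded subset of $\overline\HH$, the half-plane capacity of the hull is uniformly continuous with respect to the Hausdorff distance between the curves \cite[Lemma 4.4]{Kem}, \cite[Lemma 6.1]{TY}.
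\item[(F4)] A simple regular $C^\infty$ arc in $\HH\cup\{0\}$ that begins with a vertical segment at $0$ has a $C^\infty$ driver \cite{EE}; see also \cite[Section 6]{TY}.
\item[(F5)] There is $a\in(0,1/4]$ such that for $W=\sqrt\kappa B$ we have $\min_{[1,2]}\Im\gamma^\kappa>0$ almost surely on the event $\{\sup_{[0,1]}|W|\le a,\ \sup_{[1,2]}|W-W(1)|\le a\}$. For $\kappa\le4$ this holds because the trace is simple. For $\kappa>4$ it is \cite[Corollary 5.3 and Lemma 5.4]{TY} with $\lambda=0$, after scaling. It rests on \cite[Theorem 6.1]{Zhan}.
\end{enumerate}

The next lemma is close in spirit to \cite[Proposition 3.10]{JVL}.

\begin{lemma}\label{l:tip}
Let $\gamma$ be a trace, $s<t$, $y>0$ and $b\in(0,1]$. If $\sup_{[0,t-s]}|\gamma_s|\ge by$, then
\[
|\hat f_s(iy)-\gamma(s)|+y|\hat f_s'(iy)|\le C(b)\diam\gamma[s,t].
\]
\end{lemma}

\begin{proof}
The curve $A=\gamma_s[0,t-s]$ joins $0$ to the semicircle of radius $\rho=by$. In the closed half-disc, it therefore separates any $z\in B(i\rho/2,\rho/4)\setminus A$ from one of the segments $(-\rho,0)$ and $(0,\rho)$. Brownian motion from $z$ leaves the half-disc through either segment with probability at least $c$. Hence Brownian motion from $iy$ hits $A$, no later than it leaves $\HH$, with probability at least $c(b)$.

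By conformal invariance, Brownian motion from $w=\hat f_s(iy)$ hits $\gamma[s,t]$, no later than it leaves $H_s$, with probability at least $c(b)$. The complement of $H_s$ connects $\gamma(s)$ to $\infty$. So Beurling's estimate bounds this probability by $C(\diam\gamma[s,t]/|w-\gamma(s)|)^{1/2}$. This controls the first term. By Koebe's theorem, the second is at most $4\dist(w,\partial H_s)\le4|w-\gamma(s)|$.
\end{proof}

\noindent\textbf{The seminorms.}
The following properties are immediate for both types.
\begin{enumerate}
\item[(S1)] For $I\subseteq[0,1]$ we have $[x]_I\le[x]^h_I+C_h\|x\|_\infty$, since a family in $I$ has at most $1/h$ intervals longer than $h$.
\item[(S2)] $[x]^h_{[r,t]}\le[x]^h_{[r,s]}+[x]^h_{[s,t]}$ for $r<s<t$, and $[x]^0_I=0$ if $x$ is Lipschitz on $I$.
\item[(S3)] The dilation $x^{(r)}(t)=r^{-1/2}x(rt)$ satisfies $[x^{(r)}]^h_I\le\max(r^{1/2},r^{-1/2})\,[x]^{rh}_{rI}$.
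\item[(S4)] Suppose that time is partitioned into intervals, called blocks. Then
\[
[x]_I^h\le2[x]_I^{\mathrm{in}}+[x]_I^{h,\mathrm{out}}.
\]
Here ``in'' refers to families in $I$ whose intervals each lie in one block. ``Out'' refers to families in $I$ whose intervals are unions of blocks and have length at most $h$. To see this, cut each interval at the first and the last partition point in it.
\end{enumerate}
Note that $x\mapsto x^{(r)}$ maps the trace of $W$ to the trace of $W^{(r)}$, and so preserves the law of SLE.

\begin{lemma}\label{l:interp}
Let $I\subseteq[0,1]$. If $x_n\to x$ uniformly and $\lim_{h\to0}\limsup_n[x_n]^h_I=0$, then $[x]^0_I=0$ and $[x_n-x]_I\to0$.
\end{lemma}

\begin{proof}
We have $[x]^h_I\le\limsup_n[x_n]^h_I$. By (S1), $\limsup_n[x_n-x]_I\le2\limsup_n[x_n]^h_I$ for every $h>0$.
\end{proof}

\begin{lemma}\label{l:01}
\begin{enumerate}
\item[(i)] If $\P(\gamma^\kappa\in\cX^\loc)>0$, then almost surely $[\gamma^\kappa]_I<\infty$ for all compact $I\subset(0,\infty)$.
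\item[(ii)] The limit $L_0=\lim_{T\to0}[\gamma^\kappa]_{[0,T]}\in[0,\infty]$ is almost surely constant. Suppose $L_0<\infty$. Then almost surely $[\gamma^\kappa]_{[0,T]}<\infty$ for all $T$, and the path $t\mapsto\sqrt t$ belongs to $\cX_0$. Moreover, $L_0=0$ for the variation type, and $\sqrt t=o(\omega(t))$ for the H\"older type.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (S3), the events $A_j=\{[\gamma^\kappa]_{[2^{-j-1},2^{-j}]}<\infty\}$, $j\in\mathbb Z$, all have the same probability. The event $\liminf_{j\to\infty}A_j$ has positive probability, hence probability one by Blumenthal's law. Fatou's lemma gives $\P(A_j)=1$.

(ii) The first claim is Blumenthal's law. Suppose $L_0<\infty$. The probability of $[\gamma^\kappa]_{[0,T]}<\infty$ does not depend on $T$ and tends to $1$ as $T\to0$, so it equals $1$.

For the variation type, $[\gamma^\kappa]_{[0,T]}$ has the law of $\sqrt T[\gamma^\kappa]_{[0,1]}$, so $L_0=0$. Also, every continuous path of finite length lies in $\cX_0$, because $\psi(r)=o(r)$.

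For the H\"older type, suppose that $\omega(t_j)\le C\sqrt{t_j}$ along a sequence $t_j\to0$. Almost surely $\limsup_j|B_{t_j}|/\sqrt{t_j}=\infty$, so \eqref{e:size} would give $L_0=\infty$. Thus $\sqrt t=o(\omega(t))$, and $\sqrt{\cdot}\in\cX_0$.
\end{proof}

\section{Approximating a Loewner trace. A deterministic construction.}\label{s:approx}

The geometric part of Proposition \ref{p:approx} does not involve the seminorm. All constants in the following lemma and its proof are universal.

\begin{lemma}\label{l:layers}
Let $\gamma\in\cT$ and $y\in(0,1)$. There are times $0=t_0<\dots<t_n\le1$ and $y^2/4=s_0<\dots<s_n$, and a simple trace $\eta$ on $[0,s_n]$ with a $C^\infty$ driver, with the following properties. Put
\[
\Delta_k=t_{k+1}-t_k,\qquad d_k=\diam\gamma[t_k,t_{k+1}],\qquad \Delta_{-1}=\Delta_0,\qquad d_{-1}=d_0 .
\]
Then $\Delta_k\le y^2$, $1-t_n\le y^2$, and $\eta(s)=2i\sqrt s$ for $s\le s_0$. Moreover, for $0\le k<n$:
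\begin{enumerate}
\item[(i)] $|\eta(s)-\gamma(t_k)|\le Cd_k$ for $s\in[s_k,s_{k+1}]$;
\item[(ii)] $s_{k+1}-s_k\ge c\Delta_k$;
\item[(iii)] for every interval $J\subseteq[s_k,s_{k+1}]$, the length of $\eta|_J$ is at most
\[
C\min(d_{k-1},d_k)\,\min\Big(1,\frac{|J|}{\min(\Delta_{k-1},\Delta_k)}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Charts.}
Let $W$ be the driver of $\gamma$. Let $t_{k+1}$ be the first time $t>t_k$ at which $|W(t)-W(t_k)|=y$ or $t-t_k=10^{-3}y^2$. By uniform continuity there is a last such time $t_n$ in $[0,1]$. Put
\[
\theta_k=\Delta_k/y^2\le10^{-3},\qquad h_k=\theta_k/1000,\qquad h_{-1}=h_0 .
\]
Let $x_k=W(t_k)$ for even $k$, and $x_k=W(t_k)+2y$ for odd $k$. Then $b_k=(x_{k+1}-x_k)/y$ satisfies $1\le|b_k|\le3$. On $\{\Im\zeta>-1\}$ define the univalent maps
\[
\varphi_k(\zeta)=f_{t_k}(x_k+iy+y\zeta),\qquad \chi_k=\varphi_k^{-1}\circ\varphi_{k+1}.
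\]
The domains $D_k=\varphi_k(\HH)=\{z\in H_{t_k}:\Im g_{t_k}(z)>y\}$ decrease in $k$.

Apply \eqref{e:reverse} with $t=t_{k+1}$ and $z=x_{k+1}+iy+y\zeta$. This gives
\[
\chi_k(\zeta)=\zeta+b_k-\frac1y\int_{t_k}^{t_{k+1}}\frac{2\,du}{z_u-W(u)} .
\]
Hence, using Cauchy's estimates for the second line,
\begin{equation}\label{e:chi}
\begin{aligned}
&|\chi_k(\zeta)-\zeta-b_k|\le4\theta_k &&\text{for }\Im\zeta\ge-1/2,\\
&|\chi_k'(\zeta)-1|\le16\theta_k,\quad|\chi_k''(\zeta)|\le128\theta_k &&\text{for }\Im\zeta\ge-1/4 .
\end{aligned}
\end{equation}
For $\zeta\in[-8,8]\times[0,1]$ we have $\Im z_u\ge y$ and $|z_u-W(u)|\le15y$ in the integral. Therefore
\begin{equation}\label{e:lift}
\Im\chi_k(\zeta)\ge2\theta_k/225\ge8h_k\qquad\text{for }\zeta\in[-8,8]\times[0,1].
\end{equation}
It follows that the rectangle $R_k=[-4,4]\times[0,4h_k]$ is disjoint from $\chi_k(\overline\HH)$. Indeed, by \eqref{e:chi} a preimage would lie in $[-8,8]\times[0,1]$, contradicting \eqref{e:lift}.

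\emph{Step 2: The curve.}
By \eqref{e:chi} and \eqref{e:lift}, the arc $A_k=\chi_k(i[-1/4,0])\cap\overline\HH$ is a graph
\[
\{a_k(v)+iv:0\le v\le v_k\},\qquad v_k=\Im\chi_k(0)\in[8h_k,4\theta_k],
\]
with $|a_k-b_k|\le4\theta_k$ and $|a_k'|+|a_k''|\le C$.

Fix a smooth convex quarter turn of height and width $1$ that is straight near both ends. Fix also a smooth $\varrho\colon[0,\infty)\to[0,1]$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. Let $\sigma_k$ be the smooth arc from $0$ to $\chi_k(0)$ made of these five parts:
\begin{enumerate}
\item the vertical segment $[0,ih_k]$;
\item a copy of the quarter turn scaled by $h_k$, turning towards $A_k$;
\item a horizontal segment at height $2h_k$;
\item a second copy of the quarter turn, ending vertically at $a_k(3h_k)+3ih_k$;
\item the graph of $v\mapsto a_k(3h_k)+\varrho(v/h_k-3)\,(a_k(v)-a_k(3h_k))$ over $[3h_k,v_k]$.
\end{enumerate}
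The height is non-decreasing along $\sigma_k$. Its length is at most $C$, its curvature is at most $C/h_k$, and its horizontal segment has length at least $1/2$. Its tangent directions lie in a sector of opening at most $\pi-c$, so the length of any subarc is at most $C$ times its chord. Below height $4h_k$ the arc $\sigma_k$ lies in $R_k$, and above that height it coincides with $A_k$.

Both $R_k$ and $A_k$ avoid $\chi_k(\HH)$. Hence
\[
\varphi_k(\sigma_k\setminus\{0\})\subseteq D_k\setminus D_{k+1}.
\]
Let $\eta$ be the concatenation of $[0,iy],\varphi_0(\sigma_0),\dots,\varphi_{n-1}(\sigma_{n-1})$. The segment $[0,iy]$ avoids $D_0$, so $\eta$ is simple. Near each junction $\varphi_k(0)$, the curve is the image under $\varphi_k$ of a vertical segment, so it is smooth and regular. Parametrise $\eta$ by half-plane capacity and define $s_k$ by $\eta(s_k)=\varphi_k(0)$. The driver is smooth by (F4).

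\emph{Step 3: The rate at which capacity grows.}
Let $\zeta_0\in\sigma_k$ be a point other than the final one, and let $\eta(s)=\varphi_k(\zeta_0)$. Put $\bar h=h_k$ if $\Im\zeta_0\ge h_k$, and $\bar h=\min(h_{k-1},h_k)$ otherwise. Regard the capacity time $s$ as a function of the arc length $\ell$ on $\sigma_k$. We claim that its lower right derivative at $\zeta_0$ satisfies
\begin{equation}\label{e:rate}
\frac{ds}{d\ell}\ge cy^2\bar h .
\end{equation}

Let $\Gamma=\varphi_k^{-1}(\eta[0,s])$ be the past of the curve in the $k$-th chart. Let $\nu$ be the unit tangent of $\sigma_k$ at $\zeta_0$, and let $\rho=c_1\bar h$ for a small universal $c_1$. We first check that
\begin{equation}\label{e:cusp}
\zeta_0+\rho\nu\xi\in\Gamma,\quad0<|\xi|<1\quad\Longrightarrow\quad|\arg(-\xi)|\le|\xi| .
\end{equation}
If $\Im\zeta_0\ge\rho$, then $B(\zeta_0,\rho)\subseteq\HH$, so $\Gamma\cap B(\zeta_0,\rho)\subseteq\sigma_k$. The bounds on curvature and on chords give $|\arg(-\xi)|\le C\rho|\xi|/h_k$, which is enough for small $c_1$.

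If $\Im\zeta_0<\rho$, then $\zeta_0$ is on the vertical segment and $B(\zeta_0,\rho)\subseteq B(0,2\rho)$. For $k\ge1$, the set $\chi_{k-1}(B(0,2\rho))$ lies above height $8h_{k-1}-3\rho>4h_{k-1}$. There $\sigma_{k-1}$ coincides with $A_{k-1}$, and all earlier parts of $\eta$ avoid $D_{k-1}$. So $\Gamma\cap B(\zeta_0,\rho)$ is contained in the vertical half-line below $\zeta_0$. For $k=0$ this is obvious. This proves \eqref{e:cusp}.

Let $\tilde g_s$ be the mapping-out function of $\eta[0,s]$, and put $U=\Im\tilde g_s\circ\varphi_k$. This function is positive and harmonic off $\Gamma$, and $U(\zeta)-y\Im\zeta$ is bounded. Since the height is non-decreasing along $\sigma_k$, the set $\Gamma$ avoids the half-plane $\{\Im\zeta>\Im\zeta_0\}$. The maximum principle gives
\begin{equation}\label{e:above}
U(\zeta)\ge y(\Im\zeta-\Im\zeta_0)\qquad\text{for }\Im\zeta>\Im\zeta_0 .
\end{equation}

Consider the disc $\mathbb B=B(1/4,1/4)$. For $w\in\mathbb B$ we have $\Re w>2|w|^2$, and hence $|\arg(-w^2)|>4|w|>|w|^2$. By \eqref{e:cusp}, the function
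\[
V(w)=U(\zeta_0+\rho\nu w^2)
\]
is positive and harmonic on $\mathbb B$. Since $\Im\nu\ge0$, there is $w_0$ with $\nu w_0^2=i/16$ and $|\arg w_0|\le\pi/4$. It satisfies $|w_0-1/4|<1/5$, and $V(w_0)\ge y\rho/16$ by \eqref{e:above}. Harnack's inequality now gives
\[
V(w)\ge cy\rho\,\dist(w,\partial\mathbb B)\qquad\text{for }w\in\mathbb B .
\]
The point of $\sigma_k$ at a small arc length $\ell$ beyond $\zeta_0$ corresponds to $w=\sqrt{\ell/\rho}\,(1+o(1))$. So $U\ge cy\sqrt{\rho\ell}$ at this point. If $\eta$ reaches it at time $s'$, then \eqref{e:size} for the chain restarted at $s$ gives $U\le2\sqrt{s'-s}$ there. Thus $s'-s\ge cy^2\rho\ell$ for small $\ell$, which is \eqref{e:rate}.

\emph{Step 4: Conclusion.}
Since $s$ is increasing in $\ell$, we may integrate \eqref{e:rate}. Note that $y^2h_k=\Delta_k/1000$. Integration over the horizontal segment gives (ii).

By \eqref{e:size} and the definition of $t_{k+1}$, we have $\sup_{[0,\Delta_k]}|\gamma_{t_k}|\ge cy$. The arc $\sigma_k$ lies in $Q=[-4,4]\times[0,1]$, and $x_k+iy+yQ$ is within bounded hyperbolic distance of $W(t_k)+iy$. Lemma \ref{l:tip} and Koebe's distortion theorem give
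\[
|\varphi_k-\gamma(t_k)|+|\varphi_k'|\le Cd_k\qquad\text{on }Q .
\]
This proves (i). For $k\ge1$ we also have $|\varphi_k'(0)|=|\varphi_{k-1}'(\chi_{k-1}(0))\,\chi_{k-1}'(0)|\le Cd_{k-1}$. By distortion again, $|\varphi_k'|\le C\min(d_{k-1},d_k)$ on $Q$. Finally, by \eqref{e:rate} the part of $\sigma_k$ traversed during $J$ has length at most $C\min(1,|J|/\min(\Delta_{k-1},\Delta_k))$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:approx}]
Take $\eta$ from Lemma \ref{l:layers} and let $y\to0$. Then $\max_kd_k\to0$. By (i), the Hausdorff distance between $\eta[0,s_k]$ and $\gamma[0,t_k]$ tends to $0$ uniformly in $k$. So $\max_k|s_k-t_k|\to0$ by (F3), and in particular $s_n\to1$. Using (i) again, the dilations $\eta^{(s_n)}\in\cT^\infty$ converge uniformly to $\gamma$.

Let $\tau\in(0,1)$ in the local case and $\tau=0$ in the global case. By Lemma \ref{l:interp} and (S3), it suffices to show that
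\begin{equation}\label{e:goal}
\lim_{h\to0}\limsup_{y\to0}\,[\eta]^h_{[\tau/2,s_n]}=0 .
\end{equation}

The initial segment matters only if $\tau=0$. For the variation type, $[\eta]_{[0,s_0]}\le Cy$. For the H\"older type, \eqref{e:size} gives
\[
[\eta]_{[0,s_0]}\le2\sup_{0<t\le y^2}\sqrt t/\omega(t)\le2[\gamma]_{[0,y^2]}\to0 .
\]
On $I=[\max(\tau/2,s_0),s_n]$ we use (S4) with the blocks $[s_k,s_{k+1}]$. For small $y$, all intervals $[t_k,t_{k+1}]$ that occur below lie in $I'=[\tau/4,1]$.

First let $J=[s_k,s_l]$ be a union of blocks. By (i),
\[
|\eta_J|\le C\diam\gamma[t_k,t_l]=C|\gamma_{J'}|\qquad\text{for some }J'\subseteq[t_k,t_l].
\]
By (ii), $|J'|\le C|J|$. Non-overlapping $J$ give non-overlapping $J'$, and $\omega(Ct)\le C\omega(t)$ for $C\ge1$. So for both types $[\eta]_I^{h,\mathrm{out}}\le C[\gamma]^{Ch}_{I'}$.

Next we show that $[\eta]_I^{\mathrm{in}}\le C[\gamma]^{y^2}_{I'}$. For the H\"older type, let $J\subseteq[s_k,s_{k+1}]$, and choose $j\in\{k-1,k\}$ with $\Delta_j$ minimal. Since $\omega(t)$ increases and $\omega(t)/t$ decreases, (iii) gives
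\[
|\eta_J|\le C[\gamma]^{y^2}_{I'}\,\omega(\Delta_j)\min(1,|J|/\Delta_j)\le C[\gamma]^{y^2}_{I'}\,\omega(|J|).
\]
For the variation type, $\psi$ is superadditive. So by (iii), the intervals in the $k$-th block contribute at most $\psi(Cd_k/m)$ to $\sum_J\psi(|\eta_J|/m)$. Each $d_k$ is the modulus of an increment of $\gamma$ inside $[t_k,t_{k+1}]$, and the bound follows.

Since $[\gamma]^0_{I'}=0$, these estimates prove \eqref{e:goal}.
\end{proof}

\section{Smooth curves belong to the support}\label{s:positive}

Fix $\lambda$ with $\lambda(0)=0$ and Lipschitz constant at most $L$, where $L\ge1$. The following lemma is a perturbed form of the derivative bound for regular drivers in \cite{FS}.

\begin{lemma}\label{l:deriv}
If $W$ is continuous and $\sup_{[0,1]}|W-\lambda|\le\delta\le1$, then
\[
|\hat f_t'(i\delta)|\le\frac{C(L)\,\delta}{\sqrt{\delta^2+t}}\qquad\text{for }t\in[0,1].
\]
\end{lemma}

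\begin{proof}
In \eqref{e:reverse} take $z=W(t)+i\delta$, and write $z_{t-r}-W(t-r)=X_r+iY_r$. Then
\[
\frac{d}{dr}Y_r^2=\frac{4Y_r^2}{X_r^2+Y_r^2},\qquad
|\hat f_t'(i\delta)|=\frac{\delta}{Y_t}\exp\int_0^t\frac{4X_r^2\,dr}{(X_r^2+Y_r^2)^2}.
\]
The point $\Re z_{t-r}$ moves towards the driver, so it stays in $W([t-r,t])$. Thus $|X_r|\le2\delta+Lr$.

For $r\le1/(8L^2)$ this gives $X_r^2\le8\delta^2+r/4$. On this range, the inequality $Y_r^2\ge\delta^2+r/4$ implies $\frac d{dr}Y_r^2\ge4/9$, so the inequality persists. As $Y$ is increasing, we get $Y_r^2\ge c(L)(\delta^2+r)$ for all $r\le t$. The integral is then at most $C(L)\int_0^1(\delta^2+r^2)(\delta^2+r)^{-2}\,dr\le C(L)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:positive}]
Write $W=\sqrt\kappa B$ and $\gamma=\gamma^\kappa$. Let $\delta=n^{-1/2}$ for a large integer $n$, and put $t_k=k\delta^2$. We construct events $\mathcal E_\delta$ of positive probability on which $\gamma\to\gamma^\lambda$ in $\cY$ as $\delta\to0$, uniformly over all realisations. Constants may depend on $\kappa$, $L$ and the seminorm, but not on $\delta$.

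\emph{Step 1: The event.}
The rescaled increments
\[
\xi_k(u)=\delta^{-1}\big(W(t_k+\delta^2u)-W(t_k)\big),\qquad u\in[0,1],\quad0\le k<n,
\]
are independent copies of $W|_{[0,1]}$. With $a$ from (F5), let
\[
E^\pm=\{\xi:\|\xi\|_\infty\le a,\ \pm\xi(1)\ge a/2\},\qquad E=E^+\cup E^- .
\]
The sets $E^\pm$ have the same probability $p_0>0$.

For two independent copies $\xi,\xi'$, let $\tilde\gamma$ be the trace on $[0,2]$ driven by their concatenation. It is an \SLEk{}. Let $G$ be the set of pairs $(\xi,\xi')$ such that
\begin{enumerate}
\item[(G1)] $\Im\tilde\gamma\ge c_0$ on $[1,2]$;
\item[(G2)] $[\tilde\gamma]_{[1,2]}\le M$;
\item[(G3)] in the global case only, $[\delta\tilde\gamma(\cdot/\delta^2)]_{[0,2\delta^2]}\le\eps_\delta$.
\end{enumerate}
By (F5), Lemma \ref{l:01} and (H), we can choose $c_0>0$ and $M<\infty$ independent of $\delta$, and $\eps_\delta\to0$, so that for small $\delta$
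\[
\P\big((\xi,\xi')\in(E\times E)\setminus G\big)\le p_0^2/9 .
\]
Call $\xi\in E$ \emph{good} if $\P(\xi'\in E,\ (\xi,\xi')\notin G\mid\xi)\le p_0/3$. By Markov's inequality, the probability that $\xi$ is in $E$ and is not good is at most $p_0/3$.

Let $e_k=W(t_k)-\lambda(t_k)$. Define $\mathcal E_\delta$ by the following requirements for every $0\le k<n$:
\begin{itemize}
\item $\xi_k\in E^-$ if $e_k\ge0$, and $\xi_k\in E^+$ if $e_k<0$;
\item $\xi_k$ is good;
\item $(\xi_{k-1},\xi_k)\in G$, if $k\ge1$.
\end{itemize}
Condition on $\xi_0,\dots,\xi_{k-1}$ and suppose that they meet their requirements. Then $\xi_k$ meets its own with probability at least $p_0-p_0/3-p_0/3$. Hence $\P(\mathcal E_\delta)\ge(p_0/3)^n>0$.

From now on we work on $\mathcal E_\delta$, with $\delta$ so small that $L\delta\le a/2$.

\emph{Step 2: The curve on one block.}
If $e_k\ge0$, then $e_{k+1}-e_k\in[-3a\delta/2,0]$, and symmetrically if $e_k<0$. By induction, $|e_k|\le2a\delta$. So $\sup_{[0,1]}|W-\lambda|\le4a\delta\le\delta$.

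For $k\ge1$ let $\tilde\gamma_k$ be the trace of the pair $(\xi_{k-1},\xi_k)$, and put $F_k(z)=\hat f_{t_{k-1}}(\delta z)$. By (F1),
\[
\gamma(t_{k-1}+\delta^2u)=F_k(\tilde\gamma_k(u)),\qquad u\in[1,2].
\]
By (G1) and \eqref{e:size}, $\tilde\gamma_k[1,2]$ lies in the rectangle $[-1,1]\times[c_0,3]$. There $|F_k'|\le C\delta/\sqrt k$, by Lemma \ref{l:deriv} and Koebe's distortion theorem. Thus
\begin{equation}\label{e:block}
|\gamma_J|\le\frac{C\delta}{\sqrt k}\,|(\tilde\gamma_k)_{J'}|\qquad\text{for }J\subseteq[t_k,t_{k+1}],\quad J'=\delta^{-2}(J-t_{k-1})\subseteq[1,2].
\end{equation}
Using \eqref{e:size} for $k=0$, we obtain
\begin{equation}\label{e:diam}
\diam\gamma[t_k,t_{k+1}]\le\frac{C\delta}{\sqrt{k+1}}\le C\big(\sqrt{t_{k+1}}-\sqrt{t_k}\big)\qquad\text{for }0\le k<n .
\end{equation}

\emph{Step 3: Uniform convergence.}
Fix $y\in(0,1)$. By \eqref{e:diam}, $\diam\gamma[t,t+y^2]\le C(y+\delta)$ for $t\le1-y^2$. Lemma \ref{l:tip} and \eqref{e:size} then give $|\gamma(t)-\hat f_t(iy)|\le C(y+\delta)$. Likewise, $|\gamma^\lambda(t)-\hat f^\lambda_t(iy)|\le C\diam\gamma^\lambda[t,t+y^2]$, where $\hat f^\lambda_t$ is the map for the driver $\lambda$.

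For fixed $y$, Gronwall's inequality in \eqref{e:reverse} shows that $\hat f_t(iy)\to\hat f_t^\lambda(iy)$ uniformly in $t$ as $\delta\to0$. Times $t>1-y^2$ are compared with the time $1-y^2$. Letting $\delta\to0$ and then $y\to0$, we get $\|\gamma-\gamma^\lambda\|_\infty\to0$.

\emph{Step 4: Small scales.}
Let $I=[\tau,1]$, with $\tau>0$ in the local case and $\tau=0$ in the global case. We use (S4) with the blocks $[t_k,t_{k+1}]$. By \eqref{e:diam},
\[
[\gamma]_I^{h,\mathrm{out}}\le C[\sqrt\cdot\,]^h_I .
\]
The right side does not depend on $\delta$. It tends to $0$ as $h\to0$, by (S2) if $\tau>0$ and by Lemma \ref{l:01} if $\tau=0$.

It remains to show that $[\gamma]_I^{\mathrm{in}}\to0$ as $\delta\to0$. For small $\delta$ the block $k=0$ occurs only in the global case, where it contributes at most $\eps_\delta$ by (G3). For the blocks $k\ge1$ there are three cases.

For the H\"older type in the global case, \eqref{e:block} and (G3) give $|\gamma_J|\le C\eps_\delta\,\omega(|J|)$.

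For the H\"older type in the local case, only blocks with $(k+1)\delta^2\ge\tau$ occur. Then \eqref{e:block} and (G2) give
\[
|\gamma_J|\le CM\tau^{-1/2}\delta^2\,\omega(|J|/\delta^2)\le CM\tau^{-1/2}\delta^{2-2\beta}\,\omega(|J|).
\]

For the variation type, fix $m>0$ and let $\delta$ be so small that $CM\delta\le m$. We have $\psi(\epsilon r)\le\epsilon^q\psi(r)$ for $\epsilon\le1$. So for any family of intervals inside the blocks $k\ge1$, \eqref{e:block} and (G2) give
\[
\sum_J\psi\Big(\frac{|\gamma_J|}m\Big)\le\sum_{k=1}^{n-1}\Big(\frac{CM\delta}{m\sqrt k}\Big)^q\le\Big(\frac{CM\delta}{m}\Big)^{q-1}\frac{2CM}m .
\]
This tends to $0$ as $\delta\to0$, and $m$ was arbitrary.

By Lemma \ref{l:interp}, $\gamma^\lambda\in\cY_0$, and any sequence of realisations from the events $\mathcal E_\delta$ with $\delta\to0$ converges to $\gamma^\lambda$ in $\cY$. Hence every ball around $\gamma^\lambda$ contains $\gamma$ on the whole event $\mathcal E_\delta$ once $\delta$ is small.
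\end{proof}

\section{The support contains no other paths}\label{s:converse}

\begin{proof}[Proof of Proposition \ref{p:converse}]
Write $W=\sqrt\kappa B$ and $\gamma=\gamma^\kappa$, and let $\eta$ be in the support. Then $\eta$ is a uniform limit of traces, so $\eta\in\cT$ by (F2). Fix $\eps>0$. Let $\tau\in(0,1)$ in the local case and $\tau=0$ in the global case.

\emph{Step 1: Dilations.}
Let $A\subseteq C[0,1]$ be the Borel set of drivers that generate a trace $x$ with $[x-\eta]_{[\tau/2,1]}<\eps$. Then $\P(W\in A)>0$. The dilation $W^{(r)}$ has the law of $W$ and tends to $W$ uniformly as $r\uparrow1$. Approximating $1_A$ in $L^1$ by bounded continuous functions, we see that
\[
\P(W\in A,\ W^{(r)}\in A)\to\P(W\in A).
\]
So there is $r_0\in[1/2,1)$ such that this probability is positive for all $r\in[r_0,1]$. Evaluating on one such realisation and using (S3), we get
\[
[\eta^{(r)}-\eta]_{[\tau,1]}\le[\eta^{(r)}-\gamma^{(r)}]_{[\tau,1]}+[\gamma^{(r)}-\eta]_{[\tau,1]}\le3\eps .
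\]
By Minkowski's inequality, the average
\[
\bar\eta(t)=\frac1{1-r_0}\int_{r_0}^1\eta^{(r)}(t)\,dr=\frac{t^{-1/2}}{1-r_0}\int_{r_0t}^tu^{-1/2}\eta(u)\,du
\]
satisfies $[\bar\eta-\eta]_{[\tau,1]}\le3\eps$. It is $C^1$ on $(0,1]$. By (S2), and since $\eps$ is arbitrary, $\eta\in\cX_0^\loc$. This settles the local case, where (H) is immediate from the existence of $\eta$.

\emph{Step 2: The starting point.}
In the global case it remains to prove that
\begin{equation}\label{e:germ}
\lim_{T\to0}[\eta]_{[0,T]}=0\qquad\text{and}\qquad L_0=0 .
\end{equation}
Indeed, the first statement together with (S2) and Step 1 gives $\eta\in\cX_0$, and the second is (H). The two statements are equivalent, because $L_0$ is deterministic and $\P([\gamma-\eta]_{[0,1]}<\eps)>0$ for every $\eps$. Also $L_0<\infty$, since $\gamma\in\cX$ with positive probability. For the variation type, Lemma \ref{l:01} now gives \eqref{e:germ}.

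For the H\"older type, put $N(t)=\sup_{[0,t]}|\eta|$. On the event $\{W\in A\}$ we have $N(t)\le\sup_{[0,t]}|\gamma|+\eps\omega(t)$. The law of $t^{-1/2}\sup_{[0,t]}|\gamma|$ does not depend on $t$, so
\[
N(t)\le C(\eps)\sqrt t+\eps\omega(t)\qquad\text{for all }t\le1 .
\]
By Lemma \ref{l:01}, and since $\eps$ is arbitrary, $N(t)=o(\omega(t))$.

The formula for $\bar\eta$ gives $|\bar\eta(t)|+t|\bar\eta'(t)|\le C(r_0)N(t)$. Considering $s\ge t/2$ and $s<t/2$ separately, we find
\[
|\bar\eta(t)-\bar\eta(s)|\le C(r_0)N(t)\,\frac{t-s}t\le C(r_0)\frac{N(t)}{\omega(t)}\,\omega(t-s)\qquad\text{for }0\le s<t .
\]
Thus $[\bar\eta]_{[0,T]}\to0$, and $\limsup_{T\to0}[\eta]_{[0,T]}\le3\eps$. This proves \eqref{e:germ}.
\end{proof}

\section{Further characterisations of the support and open questions}\label{s:further}

If $\lambda\in W^{1,2}$ and $\lambda(0)=0$, then $\gamma^\lambda$ is $1/2$-H\"older, has finite length, and is Lipschitz away from $0$ \cite{FS}. Under (H) it therefore lies in $\cY_0$, by Lemma \ref{l:01}. So the support in Theorem \ref{t:main} is also
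\[
\overline{\{\gamma^\lambda:\lambda\in W^{1,2},\ \lambda(0)=0\}},
\]
which is the form taken by the support theorem for diffusions.

In cases (i)--(iii) of Corollary \ref{c:main}, SLE has finite seminorm for a strictly stronger gauge. It then lies in $\cY_0$ almost surely, and the support has full measure. Case (iv) is different. There the small-scale variation of SLE is positive \cite[Theorems 1.1 and 1.8]{HY}. The support is thus a null set, although every ball around each of its points has positive probability.

We close with what is not proved here.
\begin{itemize}
\item Theorem \ref{t:main} reduces the support problem for a given gauge to a question about the regularity of SLE, and we do not settle those questions. For instance, the parts of Corollary \ref{c:main}(ii) and (iv) that are stated only in $\cX^\loc$ hold in $\cX$ exactly when the corresponding variation is finite up to time $0$.
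\item The bound $\P(\mathcal E_\delta)\ge e^{-C/\delta^2}$ is quantitative, but we do not determine the order of the small ball probabilities, which is also asked for in \cite{TY}.
\item Is there an analogue of Theorem \ref{t:main} in the Besov spaces of \cite{FT}, or for the natural parametrisation?
\end{itemize}

\end{document}
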